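\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Tight Lower Bounds for Approximately Min-Wise Independent Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $3\leq k\leq n$ and $\eps>0$, let $N(n,k,\eps)$ be the least support size of a distribution on permutations of $[n]$ under which each element of every set $X$ with $|X|\leq k$ comes first in $X$ with probability $(1\pm\eps)/|X|$. Broder, Charikar, Frieze and Mitzenmacher (STOC 1998) showed that $N(n,k,\eps)=O(k^2\eps^{-2}\log(en/k))$. We prove that this is optimal up to a constant factor in two regimes. For every constant $A$ and all sufficiently small $\eps$,
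\begin{align*}
N(n,n,\eps)&\asymp_A \frac{n^2}{\eps^2} &&\text{if } \eps\geq n^{-A},\\
N(n,k,\eps)&\asymp \frac{k^2\log(n/k)}{\eps^2} &&\text{if } k\geq 100\log(1/\eps)\text{ and } n\geq k\eps^{-20}.
\end{align*}
The previous lower bounds, due to Alon, Itoh and Nagatani (RSA 2007), contain the factor $k^2$ or the factor $\eps^{-2}$, but not their product. Our starting point is an idea from Li's recent lower bound for $\ell_p$-subspace embeddings.
\end{abstract}

\section{Introduction}

Min-wise independent permutations are the primitive behind the MinHash estimator of set similarity. They were introduced by Broder, Charikar, Frieze and Mitzenmacher~\cite{BCFM}. An exactly min-wise independent family on $[n]$ has size exponential in $n$, so one works with the following approximate notion.

\begin{definition}[Approximate min-wise independence]
Let $3\leq k\leq n$ and $\eps>0$. A distribution on permutations $\pi$ of $[n]$ is \emph{$(\eps,k)$-min-wise independent} if
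\[
\left|\Pr\{\pi(x)=\min\pi(X)\}-\frac1{|X|}\right|\leq\frac{\eps}{|X|},\qquad \forall X\subseteq[n] \text{ with } |X|\leq k,\ \forall x\in X.
\]
We write $N(n,k,\eps)$ for the least support size of such a distribution.
\end{definition}

It was shown in~\cite{BCFM} that, for $\eps<1$,
\begin{equation}\label{eqn:upper}
N(n,k,\eps)\lesssim \frac{k^2\log(en/k)}{\eps^2}.
\end{equation}
Indeed, there are at most $k(en/k)^k$ conditions, and a sample of $N$ uniform permutations violates a given one with probability at most $2e^{-\eps^2N/(3k)}$. Explicit constructions of larger size appear in~\cite{Indyk,SSZZ}.

In the unrestricted case $k=n$, the bound \eqref{eqn:upper} is $O(n^2/\eps^2)$. The lower bound of~\cite{BCFM} for uniformly weighted families is $n^2(1-\sqrt{2\eps})$, which stays below $n^2$ as $\eps\to0$. For arbitrary distributions and large $n$, Alon, Itoh and Nagatani~\cite{AIN} proved that
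\begin{equation}\label{eqn:AIN}
N(n,k,\eps)\gtrsim\frac{k\log n}{\eps^2\log(1/\eps)}\qquad\text{and}\qquad N(n,k,\eps)\gtrsim\frac{k^2\log n}{\eps\log(1/\eps)}.
\end{equation}
Each of these misses \eqref{eqn:upper} by a polynomial factor. To our knowledge, it has remained open whether the factors $k^2$ and $\eps^{-2}$ must multiply. We show that they must. Some restriction on $\eps$ is needed for this, because Carath\'eodory's theorem gives an exact distribution on at most $1+\sum_{j\leq k}j\binom nj$ permutations.

We pass through an auxiliary problem, obtained by conditioning on the first element of a fixed set. The link between min-wise independence and avoidance events of this kind is standard; see~\cite{BCFM,SSZZ}.

\begin{definition}[Avoidance distribution]\label{def:avoid}
Let $h\geq1$ be an integer and let $V$ be a finite set with $|V|\geq2h$. A distribution $\mu$ on subsets $T\subseteq V$ is an \emph{$(h,\delta)$-avoidance distribution} if
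\[
\left|\mu\{T\cap X=\emptyset\}-\frac{h}{h+|X|}\right|\leq\delta,\qquad\forall X\subseteq V\text{ with }|X|\leq 2h.
\]
\end{definition}

Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants unless they carry a subscript.

\begin{theorem}\label{thm:avoid}
There is an absolute constant $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, and let $\mu$ be an $(h,\delta)$-avoidance distribution on $V$ with support size $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell\geq1$ is an integer and $\delta^{-2}\leq(5h)^\ell$, then $N\geq(2\ell)^{-80\ell}\,h/\delta^2$.
\item If $h\geq20\log(1/\delta)$ and $|V|\geq h\delta^{-20}$, then $N\gtrsim h\log(|V|/h)/\delta^2$.
\end{enumerate}
\end{theorem}

A min-wise independent family splits into about $k/3$ disjoint avoidance distributions. This yields our main result.

\begin{theorem}\label{thm:main}
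There are absolute constants $C,\eps_0>0$ such that the following hold for $3\leq k\leq n$ and $0<\eps\leq\eps_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With $L=\lceil\log(1/\eps)/\log k\rceil$,
\[
N(n,k,\eps)\geq(2L)^{-CL}\,\frac{k^2}{\eps^2}.
\]
In particular, $N(n,n,\eps)\asymp_A n^2/\eps^2$ whenever $\eps\geq n^{-A}$.
\item If $k\geq100\log(1/\eps)$ and $n\geq k\eps^{-20}$, then
\[
N(n,k,\eps)\asymp\frac{k^2\log(n/k)}{\eps^2}.
\]
\end{enumerate}
\end{theorem}

This determines the order of $N(n,k,\eps)$ in the unrestricted setting of~\cite{BCFM} for polynomially small $\eps$, and in the large-universe setting of~\cite{AIN} for $k\geq100\log(1/\eps)$. We do not determine it in every range.
\begin{itemize}
\item For $k\ll n<k\eps^{-20}$ and $\eps\geq k^{-A}$, part (i) is within a factor $O_A(\log(en/k))=O_A(\log(1/\eps))$ of \eqref{eqn:upper}.
\item For smaller $\eps$ with $\log(1/\eps)=k^{o(1)}$, part (i) gives $k^2\eps^{-2+o(1)}$.
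\item For $k<100\log(1/\eps)$ and large $n$, the first bound in \eqref{eqn:AIN} is within a factor $O(\log^2(1/\eps))$ of \eqref{eqn:upper}.
\end{itemize}

\subsection{Review of the previous arguments}
The bounds \eqref{eqn:AIN} rest on the fact that perturbed identity matrices have high rank~\cite{Alon}. In the language of Definition~\ref{def:avoid}, they can be seen as follows. Take $m$ sets $X$ of size $h$ whose pairwise intersections have size at most $\delta h$. The Gram matrix of the events $\{T\cap X=\emptyset\}$ has diagonal entries $1/2\pm\delta$ and off-diagonal entries $1/3\pm O(\delta)$. For large $m$, its rank is therefore $\Omega(\log m/(\delta^2\log(1/\delta)))$. Disjoint sets give $m\approx|V|/h$, and overlapping sets give $\log m\approx\delta h\log(|V|/h)$. The second choice gains a factor $h$ and gives up a factor $1/\delta$. A similar gap is known for the star discrepancy, where Dick~\cite{Dick} recently proved that the exponent of $\eps^{-1}$ in the sampling bound is optimal.

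Li~\cite{Li} overcame an obstacle of this type for $\ell_p$-subspace embeddings. His construction has two blocks of coordinates. The first, which we call the \emph{probe}, carries about $\eps^{-2}$ Walsh characters. The second, \emph{transverse}, block allows a whole array of signs to be attached to each character, where earlier work attached one sign. The arrays appear in the derivative of the norm in the transverse directions. This derivative is then estimated from approximate values by polynomial interpolation, at a cost of logarithmic factors.

\subsection{Our modification}
We use the same architecture. The probe consists of $\ell$ rows of $q$ sign variables $x_{i,v}$, and there are $h$ transverse variables $y_j$. The avoidance error of $\mu$ becomes a multilinear polynomial $F(x,y)$ with $|F|\leq\delta$. To each of the $q^\ell$ Walsh characters $x_U=\prod_i x_{i,U_i}$ we attach a vector of $h$ signs $(s_{U,j})_j$.

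Two changes are needed. First, we cannot plant the signs, since the target probabilities are fixed. We take $s_{U,j}$ to be the sign of the coefficient of $x_Uy_j$ in $F$. If $N\ll hq^\ell$, then these coefficients have total absolute value $\Omega_\ell(1)$. Now choose $x$ at random and move $y_j$ in the direction
\[
\sigma_j(x)=q^{-\ell/2}\sum_U s_{U,j}\,x_U.
\]
The expected derivative of $F$ is then $\Omega_\ell(q^{-\ell/2})$. Choosing one block at random and adapting the other to it is a classical device for polynomials of bounded degree~\cite{BS,Barak}. Our $F$ has unbounded degree.

Second, we want no logarithmic loss. We show that the Taylor remainder carries the same factor $q^{-\ell/2}$ as the derivative. A step of constant length then suffices, and no interpolation is needed. We obtain $\delta\gtrsim_\ell q^{-\ell/2}\asymp_\ell\sqrt{h/N}$, which is Theorem~\ref{thm:avoid}(i).

For the additional factor $\log(|V|/h)$ in part (ii), the probe is chosen adaptively. We maximize the avoidance probability over a probe set and a distribution for the transverse elements, with a price on entropy. If the support of $\mu$ is small, then one more probe element would improve the maximizer. This step uses Welch's bound~\cite{Welch} and the nonnegativity of the moments of a Gram kernel. The latter also drives the clique-building argument of Balister et al.~\cite{Balister}.

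\section{Walsh Probe}\label{sec:walsh}
In this section and the next, $\mu$ is an $(h,\delta)$-avoidance distribution on $V$ with support size $N$.

Define a reference distribution $\mu_0$ by drawing $t\in[0,1]$ with density $h(1-t)^{h-1}$ and putting each element of $V$ into $T$ independently with probability $t$. Then $\mu_0\{T\cap X=\emptyset\}=h/(h+|X|)$ for every $X$. Let $\nu=\mu_0-\mu$, a signed measure of total variation at most $2$.

Fix integers $\ell,q\geq1$ with $\ell q\leq h$, and let $b=\lfloor h/(\ell q)\rfloor\geq h/(2\ell q)$. Choose disjoint subsets of $V$, namely blocks $V_{i,v}$ of size $b$ for $i\in[\ell]$ and $v\in[q]$, and a set $J$ of size $h$. Their union has at most $2h$ elements. For $T\subseteq V$, write
\[
T_0=T\cap J,\qquad T_i=\{v\in[q]:T\cap V_{i,v}\neq\emptyset\}\quad(i\in[\ell]),\qquad \norm{T}=\sum_{i=0}^\ell|T_i|.
\]
For $x\in[-1,1]^{\ell\times q}$ and $y\in[-1,1]^J$, define
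\[
F(x,y)=\int\prod_{i=1}^\ell\prod_{v\in T_i}\frac{1+x_{i,v}}2\prod_{j\in T_0}\frac{1+y_j}2\,d\nu(T).
\]
At a vertex of the cube, $F$ equals $\nu\{T\cap X=\emptyset\}$, where $X$ is the union of the blocks and the elements of $J$ that have sign $-1$. Since $F$ is affine in each variable, $|F|\leq\delta$ on the whole cube.

A \emph{cell} is a pair $(U,j)\in[q]^\ell\times J$. We say that $T$ \emph{covers} $(U,j)$ if $j\in T_0$ and $U_i\in T_i$ for all $i\in[\ell]$. With $x_U=\prod_{i}x_{i,U_i}$, the coefficient of $x_Uy_j$ in $F$ is
\begin{equation}\label{eqn:coefficient}
\widehat F(U,j)=\int2^{-\norm{T}}\,\one\{T\text{ covers }(U,j)\}\,d\nu(T).
\end{equation}
Put $\alpha=2^{-10\ell}$. The first lemma says that a small support forces these coefficients to be large in total.

\begin{lemma}\label{lem:mass}
If $N\leq2^{-9\ell}hq^\ell$, then $\sum_{U,j}|\widehat F(U,j)|\geq\alpha/4$.
\end{lemma}

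Let $s_{U,j}=\sgn\widehat F(U,j)$, and define
\[
\sigma_j(x)=q^{-\ell/2}\sum_{U\in[q]^\ell}s_{U,j}\,x_U,\qquad y_j(\theta,x)=\frac12\sin(\theta\sigma_j(x)).
\]
For $x$ uniform on $\{-1,1\}^{\ell\times q}$, consider the paired queries
\[
G(\theta)=\frac12\,\E_x\bigl[F(x,y(\theta,x))-F(x,-y(\theta,x))\bigr].
\]
By the bound on $F$ and the orthonormality of the Walsh characters,
\begin{equation}\label{eqn:G}
|G(\theta)|\leq\delta,\qquad
G'(0)=\frac12\sum_{j\in J}\E_x\bigl[\sigma_j(x)\,\partial_{y_j}F(x,0)\bigr]=\frac12\,q^{-\ell/2}\sum_{U,j}|\widehat F(U,j)|.
\end{equation}
The second lemma controls the nonlinear part of $G$ on the same scale.

\begin{lemma}\label{lem:remainder}
Let $\Lambda=(10\ell^2)^{\ell+1}$. For $0\leq\theta\leq1/\Lambda$,
\[
|G(\theta)-\theta G'(0)|\leq2\ell^\ell(\theta\Lambda)^3q^{-\ell/2}.
\]
\end{lemma}

\subsection{Mass of the Coefficients}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
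We first bound the contribution of $\mu_0$ to \eqref{eqn:coefficient} from below. Fix a cell $(U,j)$. Consider the event that $T$ contains $j$, exactly one element of each block $V_{i,U_i}$, and no other element of $J$ or of any block. On this event, $T$ covers the cell and $\norm{T}=\ell+1$. Its $\mu_0$-probability is at least
\[
b^\ell h\int_0^1t^{\ell+1}(1-t)^{3h-\ell-2}\,dt
=b^\ell h\,\frac{(\ell+1)!\,(3h-\ell-2)!}{(3h)!}
\geq\frac{b^\ell h\,\ell!}{(3h)^{\ell+2}}
\geq\frac{1}{9(6e)^\ell hq^\ell}.
\]
The last step uses $b\geq h/(2\ell q)$ and $\ell!\geq(\ell/e)^\ell$. Since $18(12e)^\ell\leq2^{10\ell}$, the measure $\mu_0$ contributes at least $\alpha/(hq^\ell)$ to every coefficient.

Next we treat $\mu$. Let $z(T)=\norm{T}/(\ell+1)$. The set $T$ covers $\prod_{i=0}^\ell|T_i|\leq z(T)^{\ell+1}$ cells. Call $T$ \emph{light} if $z(T)\leq16$. The light sets in the support of $\mu$ together cover at most $16^{\ell+1}N\leq hq^\ell/2$ cells. Let $\mathcal Z$ consist of the remaining cells, so that $|\mathcal Z|\geq hq^\ell/2$. A set $T$ that is not light satisfies
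\[
2^{-\norm{T}}\cdot\#\{\text{cells covered by }T\}\leq\bigl(z(T)\,2^{-z(T)}\bigr)^{\ell+1}\leq2^{-12(\ell+1)}\leq\frac\alpha4.
\]
Hence $\sum_{(U,j)\in\mathcal Z}\widehat F(U,j)\geq\alpha/2-\alpha/4=\alpha/4$.
\end{proof}

\subsection{Control of the Remainder}
We use Bonami's inequality~\cite[Theorem 9.21]{ODonnell}: if $Q$ is a polynomial of degree at most $d$ in independent uniform signs and $p\geq2$, then $\norm{Q}_p\leq(p-1)^{d/2}\norm{Q}_2$.

For sets $T_1,\dots,T_\ell\subseteq[q]$, let $\E_T$ denote expectation when $x_{i,v}=1$ for $v\in T_i$ and the other coordinates of $x$ are independent uniform signs. Put $g(u)=\sin u-u$.

\begin{lemma}\label{lem:scalar}
Let $m\geq1$, and suppose that $|T_i|\leq m$ for all $i\in[\ell]$. Let $\sigma=q^{-\ell/2}\sum_Ua_Ux_U$, where the $a_U$ are real and $|a_U|\leq m$. Then, for $\theta\geq0$ and $\Gamma=(m+2\ell)^{\ell+1}$,
\[
|\E\nolimits_T\,g(\theta\sigma)|\leq\ell^\ell q^{-\ell/2}\max_{3\leq r\leq\ell+2}(\theta\Gamma)^r.
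\]
\end{lemma}
\begin{proof}
For $\eta\in[0,1]^\ell$, let $\sigma(\eta)$ be the random variable obtained by setting $x_{i,v}=\eta_i$ for $v\in T_i$ and leaving the other coordinates random. Let $\psi(\eta)=\E g(\theta\sigma(\eta))$. If $\eta_i=0$, then negating the random signs in row $i$ negates $\sigma(\eta)$. As $g$ is odd, $\psi(\eta)=0$ in this case. It follows that
\begin{equation}\label{eqn:mixed}
\E\nolimits_T\,g(\theta\sigma)=\psi(1,\dots,1)=\int_{[0,1]^\ell}\partial_1\cdots\partial_\ell\psi(\eta)\,d\eta.
\end{equation}

For $I\subseteq[\ell]$, write $\partial_I=\prod_{i\in I}\partial_i$. We claim that, with $p=\ell+2$,
\begin{equation}\label{eqn:partial}
\norm{\partial_I\sigma(\eta)}_p\leq q^{-|I|/2}\,\Gamma.
\end{equation}
Group the terms of $\partial_I\sigma$ according to the set $I'=\{i:U_i\in T_i\}$, which must contain $I$, and the values $(U_i)_{i\in I'}$. There are at most $m^{|I'|}$ groups for each $I'$. Each group is a polynomial of degree $\ell-|I'|$ in the random signs. It has at most $q^{\ell-|I'|}$ distinct monomials, with coefficients at most $mq^{-\ell/2}$ in absolute value. By Bonami's inequality, its $L^p$ norm is at most $mq^{-|I'|/2}(\ell+1)^{(\ell-|I'|)/2}$. Summing over the groups gives at most $mq^{-|I|/2}(m+\sqrt{\ell+1})^\ell$, which proves \eqref{eqn:partial}.

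By the chain rule,
\[
\partial_1\cdots\partial_\ell\,g(\theta\sigma)=\sum_{\mathcal P}g^{(|\mathcal P|)}(\theta\sigma)\prod_{I\in\mathcal P}\theta\,\partial_I\sigma,
\]
where $\mathcal P$ ranges over the at most $\ell^\ell$ partitions of $[\ell]$. We have $|g'(u)|\leq u^2$, $|g''(u)|\leq|u|$ and $|g^{(i)}(u)|\leq1$ for $i\geq3$. So the term of $\mathcal P$ is bounded by a product of $r=\max\{3,|\mathcal P|\}\leq p$ factors of the form $|\theta\,\partial_I\sigma|$, where $I=\emptyset$ is allowed. The sizes of these sets $I$ add up to $\ell$. H\"older's inequality and \eqref{eqn:partial} bound the expectation of the product by $q^{-\ell/2}(\theta\Gamma)^r$. Substituting into \eqref{eqn:mixed} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remainder}]
Write $G=\int G_T\,d\nu(T)$, where
\[
G_T(\theta)=2^{-\norm{T}}\cdot\frac12\E\nolimits_T\Bigl[\prod_{j\in T_0}\bigl(1+\tfrac12\sin\theta\sigma_j\bigr)-\prod_{j\in T_0}\bigl(1-\tfrac12\sin\theta\sigma_j\bigr)\Bigr].
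\]
If $T_0=\emptyset$, then $G_T=0$. Otherwise, let $m=\norm{T}\geq1$. The three Fourier coefficients of $1+\frac12\sin u$ have absolute values adding up to $3/2$. Expanding the products therefore gives
\[
G_T(\theta)=2^{-m}\sum_{c\in\{-1,0,1\}^{T_0}}\gamma_c\,\E\nolimits_T\sin(\theta\sigma_c),\qquad\sigma_c=\sum_{j\in T_0}c_j\sigma_j,
\]
for complex numbers $\gamma_c$ that do not depend on $\theta$ and satisfy $\sum_c|\gamma_c|\leq(3/2)^m$. Each $\sigma_c$ meets the hypothesis of Lemma~\ref{lem:scalar}, so
\[
|G_T(\theta)-\theta G_T'(0)|\leq\ell^\ell q^{-\ell/2}\max_{3\leq r\leq\ell+2}(3/4)^m\bigl(\theta(m+2\ell)^{\ell+1}\bigr)^r.
\]
For these $r$ we have $(\ell+1)r\leq6\ell^2$. Also $(3/4)^{m/(6\ell^2)}(m+2\ell)\leq8\ell^2+2\ell\leq10\ell^2$ for every $m\geq0$. The maximum is thus at most $\max_r(\theta\Lambda)^r=(\theta\Lambda)^3$. It remains to integrate against $\nu$, whose total variation is at most $2$.
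\end{proof}

\subsection{First Lower Bound for Avoidance Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}\textup{(i)}]
Suppose that $\ell q\leq h$ and $N\leq2^{-9\ell}hq^\ell$. By Lemma~\ref{lem:mass} and \eqref{eqn:G}, $G'(0)\geq\alpha q^{-\ell/2}/8$. Choose $\theta>0$ with $\theta^2=\alpha/(32\ell^\ell\Lambda^3)$. Then $\theta\Lambda\leq1$, and Lemma~\ref{lem:remainder} gives $\delta\geq G(\theta)\geq\theta\alpha q^{-\ell/2}/16$. Since $\Lambda\leq(2\ell)^{8\ell}$, we have $\theta\geq(2\ell)^{-20\ell}$. We have shown that, for all integers $\ell,q\geq1$ with $\ell q\leq h$,
\begin{equation}\label{eqn:dichotomy}
N>2^{-9\ell}hq^\ell\qquad\text{or}\qquad\delta\geq(2\ell)^{-34\ell}q^{-\ell/2}.
\end{equation}

Now let $\ell$ be as in the theorem, and set $Q=\bigl((2\ell)^{-34\ell}/(2\delta)\bigr)^{2/\ell}$. The hypothesis gives $Q\leq5h(2\ell)^{-68}\leq h/\ell$.

If $Q\geq1$, take $q=\lfloor Q\rfloor\geq Q/2$. The second alternative in \eqref{eqn:dichotomy} fails, so $N>2^{-10\ell}hQ^\ell$. If $Q<1$, apply \eqref{eqn:dichotomy} with both parameters equal to $1$. Taking $\delta_0<2^{-34}$, we get $N>2^{-9}h\geq2^{-10\ell}hQ^\ell$ again. In both cases,
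\[
N>2^{-10\ell}(2\ell)^{-68\ell}\frac{h}{4\delta^2}\geq(2\ell)^{-80\ell}\frac h{\delta^2}.\qedhere
\]
\end{proof}

\section{Adaptive Probe}\label{sec:adaptive}
We turn to Theorem~\ref{thm:avoid}(ii). Assume that $\delta\leq1/100$, $h\geq20\log(1/\delta)$ and $R:=|V|/h\geq\delta^{-20}$. Set
\[
\rho=\log R,\qquad M=h\sqrt R,\qquad\lambda=\frac{16\delta}h,\qquad\kappa=\frac{200\delta}\rho.
\]
The assumptions imply that $h,\rho\geq90$, $\kappa\leq1$ and $4/\sqrt R\leq\delta$. In particular, $10/M\leq\lambda$.

A \emph{state} is a pair $(B,w)$, where $B\subseteq V$ has $|B|\leq h/2$ and $w$ is a probability distribution on $V\setminus B$ with $\norm{w}_\infty\leq1/(M-|B|)$. Note that $\norm{w}_\infty\leq2/M$. The set $B$ is the probe, and the transverse elements are drawn from $w$. Write $w(T)=\sum_{y\in T\setminus B}w_y$ and $H(w)=-\sum_yw_y\log w_y$. Define
\[
\Pi(B,w)=\E_{T\sim\mu}\bigl[\one\{T\cap B=\emptyset\}\,(1-w(T))^{h-|B|}\bigr],\qquad
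\Psi(B,w)=\Pi(B,w)+\kappa H(w)-\lambda|B|.
\]

By compactness, some state maximizes $\Psi$. From now on $(B,w)$ denotes a maximizer. Let $r=h-|B|$ and $H=H(w)$, and consider the following functions of $T$:
\[
\phi=\one\{T\cap B=\emptyset\},\qquad f=w(T),\qquad Z_y=\one\{y\in T\}.
\]
For $y,u\in V\setminus B$, define
\[
D(y)=\E_\mu\bigl[\phi(1-f)^{r-1}(f-Z_y)\bigr],\qquad
K(y,u)=\E_\mu\bigl[\phi(1-f)^{r-2}(Z_y-f)(Z_u-f)\bigr].
\]
Up to a factor $r$, $D$ is the transverse derivative of $\Pi$, and $K$ records how it responds to a new probe element. Since $f=\E_{y\sim w}Z_y$, both $D(y)$ and $K(y,u)$ have mean zero for $y\sim w$.

\begin{lemma}\label{lem:maximizer}
The maximizer has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|B|\leq h/4$ and $\log|V|-H\leq\rho/50$.
\item $\tau:=\E_{y\sim w}K(y,y)\geq1/(8h)$.
\item $K(y,u)\leq2/(r-1)-D(y)$ and $D(y)\leq2\lambda$ for all $y,u\in V\setminus B$.
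\item $\norm{w}_\infty\leq R^{-0.82}/h$. Moreover, $w_y>0$ and $rD(y)=\kappa(\log w_y+H)$ for all $y\in V\setminus B$.
\end{enumerate}
\end{lemma}

Let $m=\lceil\rho/h\rceil$, $\xi=(r-1)/\kappa$ and $P(t)=\sum_{i=0}^{2m+1}t^i/i!$. We bound one quantity in two ways. The upper bound comes from maximality, and the lower bound from the small support of $\mu$. In both lemmas, $y$ and $u$ are drawn independently from $w$.

\begin{lemma}\label{lem:upper}
$\E_{y,u}P(\xi K(y,u))\leq e^{\rho/h}$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\displaystyle\E_{y,u}P(\xi K(y,u))\geq1+\left(\frac{\xi^2\tau^2}{2m(N+m)}\right)^m$.
\end{lemma}

\subsection{Analysis of the Maximizer}

\begin{proof}[Proof of Lemma~\ref{lem:maximizer}]
We begin with an estimate valid for every state $(B',w')$ and every integer $0\leq j\leq2h-|B'|$:
\begin{equation}\label{eqn:draws}
\left|\E_\mu\bigl[\one\{T\cap B'=\emptyset\}(1-w'(T))^j\bigr]-\frac{h}{h+|B'|+j}\right|\leq2\delta.
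\end{equation}
The expectation is the probability that $T$ avoids the set $X$ formed by $B'$ and $j$ independent draws from $w'$. The expected number of repeated draws is at most $\binom j2\norm{w'}_\infty\leq4h^2/M$. The function $h/(h+|X|)$ is $(1/h)$-Lipschitz in $|X|$. The error is therefore at most $\delta+4h/M\leq2\delta$.

(a) By \eqref{eqn:draws}, every state has $|\Pi-1/2|\leq2\delta$. Compare $(B,w)$ with the state consisting of $\emptyset$ and the uniform distribution on $V$. This gives $\lambda|B|+\kappa(\log|V|-H)\leq4\delta$. Both terms are nonnegative, and (a) follows. In particular, $r\geq3h/4$, $r-1\geq h/2$ and $|B|+1\leq h/2$.

(b) We have $\E_{y\sim w}(Z_y-f)^2=f(1-f)$ and $hf\geq1-(1-f)^h$. By \eqref{eqn:draws},
\[
\tau=\E_\mu[\phi(1-f)^{r-1}f]\geq\frac1h\E_\mu\bigl[\phi(1-f)^r-\phi(1-f)^{r+h}\bigr]\geq\frac1h\left(\frac12-\frac13-4\delta\right)\geq\frac1{8h}.
\]

(c) Checking the two values of $Z_y$ shows that $(Z_y-f)(Z_u-f)\leq Z_y(1-f)+f$. Since $t(1-t)^j\leq1/(j+1)$ on $[0,1]$,
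\[
K(y,u)\leq\E_\mu[\phi(1-f)^{r-1}f]-D(y)+\E_\mu[\phi(1-f)^{r-2}f]\leq\frac2{r-1}-D(y).
\]

Next we examine the effect of adding an element $u\in V\setminus B$ to the probe. Let $w'$ be such that $(B\cup\{u\},w')$ is a state, and let $f'=w'(T)$. By convexity,
\[
(1-f')^{r-1}\geq(1-f)^{r-1}+(r-1)(1-f)^{r-2}(f-f').
\]
Multiply by $\phi(1-Z_u)\geq0$, write $1-Z_u=(1-f)+(f-Z_u)$ on the right, and take expectations. We obtain
\[
\Pi(B\cup\{u\},w')\geq\Pi(B,w)+D(u)+(r-1)\E_{y\sim w'}[D(y)+K(y,u)].
\]
Maximality of $(B,w)$ now implies that
\begin{equation}\label{eqn:step}
D(u)+(r-1)\E_{y\sim w'}[D(y)+K(y,u)]+\kappa(H(w')-H)\leq\lambda.
\end{equation}

Take for $w'$ the distribution $w$ conditioned on $y\neq u$, and let $\eta=w_u\leq2/M$. This gives a state, because $\eta\leq1/(M-|B|)$ implies $\norm{w'}_\infty\leq\norm{w}_\infty/(1-\eta)\leq1/(M-|B|-1)$. By the mean-zero property and the bound on $K$,
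\[
(r-1)\E_{y\sim w'}[D(y)+K(y,u)]=-\frac{(r-1)\eta}{1-\eta}\bigl(D(u)+K(u,u)\bigr)\geq-4\eta.
\]
If $\eta=0$, then $H(w')=H$. Otherwise $H\leq(1-\eta)H(w')+\eta\log(e/\eta)$. Using $\log t\leq t/e$, we get
\[
H-H(w')\leq\eta\log\frac{e^{1-H(w')}}\eta\leq e^{-H(w')}\leq\norm{w'}_\infty\leq\frac2M.
\]
Hence \eqref{eqn:step} gives $D(u)\leq\lambda+10/M\leq2\lambda$.

(d) If some weight on $V\setminus B$ vanished, moving a little mass to that element would increase $\Psi$, because the entropy has infinite slope at zero. So all these weights are positive. Moving mass from $y$ to $y'$ changes $\Psi$ at the rate
\[
r(D(y')-D(y))+\kappa\log(w_y/w_{y'}),
\]
and this rate is nonpositive whenever $w_{y'}<1/(M-|B|)$. Take $y$ of largest weight. By (c),
\[
\kappa\log(\norm{w}_\infty/w_{y'})\leq r(2\lambda-D(y'))
\]
for every $y'$ with $w_{y'}<\norm{w}_\infty$. When $w_{y'}=\norm{w}_\infty$, the same inequality holds because $D(y')\leq2\lambda$. Averaging over $y'\sim w$ gives $\log\norm{w}_\infty+H\leq2r\lambda/\kappa\leq0.16\rho$. Together with (a), this shows that $\norm{w}_\infty\leq R^{0.18}/|V|=R^{-0.82}/h<1/M$.

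Consequently the rate is nonpositive for all ordered pairs $y,y'$, and so it vanishes. Thus $rD(y)-\kappa\log w_y$ does not depend on $y$. Its mean under $w$ is $\kappa H$.
\end{proof}

\subsection{Tilting the Transverse Distribution}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $\KL(w'\|w)=\sum_yw'_y\log(w'_y/w_y)$. Lemma~\ref{lem:maximizer}(d) gives
\[
r\E_{y\sim w'}D(y)+\kappa(H(w')-H)=-\kappa\KL(w'\|w).
\]
Substitute this into \eqref{eqn:step} and use $D\leq2\lambda$. For every $u\in V\setminus B$ and every state $(B\cup\{u\},w')$, we obtain
\begin{equation}\label{eqn:gibbs}
\xi\E_{y\sim w'}K(y,u)-\KL(w'\|w)\leq\frac{3\lambda-D(u)}\kappa.
\end{equation}

Let $E_u(y)=\max\{P(\xi K(y,u)),0\}$. Since $P$ is a Taylor polynomial of $e^t$ of odd degree, $P(t)\leq e^t$ for all real $t$. Hence $E_u(y)\leq e^{\xi K(y,u)}$. We claim that
\begin{equation}\label{eqn:cap}
w_yE_u(y)\leq1/M,\qquad\forall y,u\in V\setminus B.
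\end{equation}
By Lemma~\ref{lem:maximizer}(c) and (d),
\[
\xi K(y,u)\leq\frac2\kappa+\zeta_y,\qquad\text{where}\quad\zeta_y=\max\left\{0,\log\frac{e^{-H}}{w_y}\right\}.
\]
We have $P\leq1$ on $(-\infty,0]$ and $0\leq P'\leq P$ on $[0,\infty)$. Therefore $E_u(y)\leq P(2/\kappa)e^{\zeta_y}$. Also $w_ye^{\zeta_y}=\max\{w_y,e^{-H}\}\leq\norm{w}_\infty$. Finally, $P(t)\leq\delta^{-(2m+1)}e^{\delta t}$ for $t\geq0$, and our assumptions give
\[
(2m+1)\log\frac1\delta\leq\left(\frac{2\rho}h+3\right)\log\frac1\delta\leq\frac\rho{10}+\frac{3\rho}{20}=\frac\rho4.
\]
As $2\delta/\kappa=\rho/100$, we get $P(2/\kappa)\leq R^{0.26}$. Thus $w_yE_u(y)\leq R^{-0.56}/h$, which proves \eqref{eqn:cap}.

Let $S_u=\sum_{y\neq u}w_yE_u(y)$, and suppose first that $S_u\geq1$. By \eqref{eqn:cap}, the weights $w'_y=w_yE_u(y)/S_u$ for $y\neq u$ define a state $(B\cup\{u\},w')$. They satisfy
\[
\KL(w'\|w)=\E_{y\sim w'}\log E_u(y)-\log S_u\leq\xi\E_{y\sim w'}K(y,u)-\log S_u.
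\]
So \eqref{eqn:gibbs} and Lemma~\ref{lem:maximizer}(d) give
\[
S_u\leq e^{(3\lambda-D(u))/\kappa}=e^{3\lambda/\kappa}(e^Hw_u)^{-1/r}.
\]
This also holds when $S_u<1$, since $D(u)\leq2\lambda$. By concavity, $\sum_uw_u^{1-1/r}\leq|V|^{1/r}$. Hence, by Lemma~\ref{lem:maximizer}(a),
\[
\E_{u\sim w}S_u\leq\exp\left(\frac{3\lambda}\kappa+\frac{\log|V|-H}r\right)\leq e^{0.27\rho/h}.
\]
By \eqref{eqn:cap}, the omitted terms with $y=u$ contribute at most $1/M\leq0.1\rho/h$. The lemma follows from the inequality $e^{0.27s}+0.1s\leq e^s$ for $s\geq0$.
\end{proof}

\subsection{Moments of the Kernel}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We have $K(y,u)=\ip{v_y}{v_u}$, where $v_y\in\R^N$ has the coordinate
\[
\sqrt{\mu(T)\,\phi(T)\,(1-f(T))^{r-2}}\;(Z_y(T)-f(T))
\]
for each $T$ in the support of $\mu$. Thus $\E_{y,u}K(y,u)^i=\|\E_yv_y^{\otimes i}\|_2^2\geq0$ for every $i\geq1$.

For $i=2m$ we use Welch's argument~\cite{Welch}. The positive semidefinite matrix $A=\E_y(v_y^{\otimes m})(v_y^{\otimes m})^\top$ has rank at most $\binom{N+m-1}m$. By Jensen's inequality, $\tr A=\E_y\norm{v_y}_2^{2m}\geq\tau^m$. Therefore
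\[
\E_{y,u}K(y,u)^{2m}=\tr(A^2)\geq\frac{\tau^{2m}}{\binom{N+m-1}m}.
\]
Keep only the terms of degree $0$ and $2m$ in $P$, and use $(2m)!\binom{N+m-1}m\leq(2m)^m(N+m)^m$.
\end{proof}

\subsection{Second Lower Bound for Avoidance Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}\textup{(ii)}]
Let $s=\rho/h$, so that $m=\lceil s\rceil$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\frac{\xi^2\tau^2}{2m(N+m)}\leq(e^s-1)^{1/m}.
\]
If $s\leq1$, then $m=1$ and the right-hand side is at most $2s$. If $s>1$, then $m\leq2s$ and the right-hand side is at most $e$. In both cases, $N+m\geq\xi^2\tau^2/(4es)$. By Lemma~\ref{lem:maximizer},
\[
\xi\tau\geq\frac{h}{2\kappa}\cdot\frac1{8h}=\frac{\rho}{3200\,\delta}.
\]
Hence $N+m\gtrsim h\rho/\delta^2$. Since $m\leq\rho$, the term $m$ can be absorbed when $\delta_0$ is small enough.
\end{proof}

\section{Size Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
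The upper bounds are \eqref{eqn:upper}. For the lower bounds, take $\eps_0=\delta_0/3$ and an $(\eps,k)$-min-wise independent distribution with support size $N(n,k,\eps)$. Let $h=\lfloor k/3\rfloor\geq k/5$. Fix $Y\subseteq[n]$ with $|Y|=h$, and let $V=[n]\setminus Y$, so that $|V|\geq2h$.

For $x\in Y$, let $\mathcal E_x$ be the event that $\pi(x)=\min\pi(Y)$. Let $\mu_x$ be the law of
\[
T=\{y\in V:\pi(y)<\pi(x)\}
\]
conditioned on $\mathcal E_x$. If $X\subseteq V$ and $|X|\leq2h$, then $|X\cup Y|\leq k$, and
\[
\mu_x\{T\cap X=\emptyset\}=\frac{\Pr\{\pi(x)=\min\pi(X\cup Y)\}}{\Pr(\mathcal E_x)}\in\left[\frac{1-\eps}{1+\eps},\frac{1+\eps}{1-\eps}\right]\cdot\frac h{h+|X|}.
\]
So every $\mu_x$ is an $(h,\delta)$-avoidance distribution with $\delta=3\eps$. The events $\mathcal E_x$ are disjoint, and hence the support sizes of the $h$ distributions $\mu_x$ add up to at most $N(n,k,\eps)$.

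For (i), take $\ell=2L$. Then $\delta^{-2}\leq k^{2L}\leq(5h)^\ell$, and Theorem~\ref{thm:avoid}(i) gives
\[
N(n,k,\eps)\geq(4L)^{-160L}\frac{h^2}{9\eps^2}\geq(2L)^{-CL}\frac{k^2}{\eps^2}
\]
for an absolute constant $C$. If $k=n$ and $\eps\geq n^{-A}$, then $L\leq\lceil A\rceil$.

For (ii), we have $h\geq20\log(1/\delta)$ and $|V|/h\geq n/k\geq\delta^{-20}$. Theorem~\ref{thm:avoid}(ii) gives
\[
N(n,k,\eps)\gtrsim\frac{h^2\log(|V|/h)}{\delta^2}\gtrsim\frac{k^2\log(n/k)}{\eps^2}.\qedhere
\]
\end{proof}

\end{document}
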